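\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\epsilon}
\newcommand{\bk}{\bm{k}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bc}{\bm{c}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\re}{Re}

\title[Internal gravity waves of any amplitude are unstable]{Internal gravity waves of any amplitude are unstable:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
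We consider plane internal gravity waves of the two-dimensional inviscid Boussinesq system. Bianchini, Maspero and Pasquali proved that the operator linearized at such a wave has unstable spectrum if the amplitude is small.

We give a short, self-contained proof of their theorem, which also removes the restriction on the amplitude. A phase factor eliminates the convection term exactly. For perturbations of short wavelength, what remains is close in norm to a Hill equation, and a monotonicity argument shows that this equation always has a range of instability. The proof needs no study of resonant triads and no expansion of eigenvalues.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We study an inviscid incompressible fluid in the plane, stably stratified with constant Brunt--V\"ais\"al\"a frequency $N>0$. In the Boussinesq approximation, the buoyancy variable $b$, the vorticity $\omega$ and the stream function $\psi$ depend on $t$ and $\bx=(x,y)\in\R^2$ and satisfy
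\begin{equation}\label{eq:B}
\begin{cases}
\partial_t b=-N^2\partial_x\psi-\{b,\psi\},\\
\partial_t\omega=-\partial_x b-\{\omega,\psi\},
\end{cases}
\qquad -\Delta\psi=\omega,
\end{equation}
where $\{f,g\}:=\partial_xf\,\partial_yg-\partial_yf\,\partial_xg$. For $\bk=(m,n)\neq0$ and $\e>0$, the plane internal wave
\begin{equation}\label{eq:wave}
(b_\e,\omega_\e,\psi_\e)=\e\Big(1,\frac{|\bk|}{N},\frac1{N|\bk|}\Big)\sin(\bk\cdot\bx-\Omega t),
\qquad \Omega:=\frac{Nm}{|\bk|},
\end{equation}
is an exact solution. It is steady in the frame moving with velocity $\bc:=\Omega\bk/|\bk|^2$. In that frame, the linearization of \eqref{eq:B} at \eqref{eq:wave} is the operator
\begin{equation}\label{eq:L}
\cL_\e\begin{pmatrix}b\\ \omega\end{pmatrix}:=
\begin{pmatrix}
\bc\cdot\nabla b-\{b,\psi_\e\}-N^2\partial_x\psi-\{b_\e,\psi\}\\
\bc\cdot\nabla\omega-\{\omega,\psi_\e\}-\partial_xb-\{\omega_\e,\psi\}
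\end{pmatrix},
\qquad \psi=(-\Delta)^{-1}\omega,
\end{equation}
with the wave evaluated at $t=0$. As in \cite{BMP}, it acts on
\[
X:=H^1(\R^2)\times(L^2\cap\dot H^{-1})(\R^2),
\qquad D(\cL_\e):=\{U\in X:\cL_\e U\in X\}.
\]

\subsection*{State of the art on the instability of plane waves}
An internal wave can feed small-scale disturbances of half its frequency. This is the \emph{Parametric Subharmonic Instability} (PSI); see the review \cite{DJOV}. McEwan and Robinson \cite{MR} modelled it by a Mathieu equation. Asymptotic and numerical Floquet studies \cite{Mied,Drazin,SK} indicate that plane waves are unstable whatever their amplitude.

The first proof for the inviscid system is due to Bianchini, Maspero and Pasquali \cite{BMP}, and covers small $\e$. They describe the curve of Floquet parameters at which two eigenvalues collide when $\e=0$, and exclude further collisions. They then reduce the problem to a $2\times2$ matrix by Kato's theory and expand its entries in $\e$. For the viscous system, with viscosity a small multiple of $\e$, Bianchini, Franzoi and Maspero \cite{BFM} simplify the reduction by using a Schur complement and Rouch\'e's theorem, and they also prove nonlinear instability. Both arguments start from a resonant triad and are perturbative in the amplitude.

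\subsection*{Main result and method}
We prove the following.

\begin{theorem}\label{thm:main}
Let $\bk=(m,n)\in\R^2$ with $m>0$ and $n\ge0$. For every $\e>0$,
\[
\sigma_X(\cL_\e)\cap\{\lambda\in\C:\re\lambda>0\}\neq\emptyset .
\]
\end{theorem}

This contains the main theorem of \cite{BMP}, where $m,n$ are positive integers and $\e\le\e_0$. We know of no earlier proof for arbitrary amplitude.

The proofs in \cite{BMP,BFM} perturb eigenvalues whose real part vanishes with $\e$, so they have to compute how these eigenvalues move. We keep $\e$ fixed and take as small parameter the wavelength $h$ of the perturbation. A phase factor turns the spectral problem, without approximation, into one for an operator $\cA_h$ on the circle. Its limit $\cA_0$ is a Hill equation, which we show to have an eigenvalue in the \emph{open} right half-plane. Continuity in $h$ is then all that is needed.

The phase and the limit equation are those of the short-wave method of Lifschitz--Hameiri \cite{LH} and Friedlander--Vishik \cite{FV}. Ghaemsaidi and Mathur \cite{GM} applied that method to plane internal waves and computed growth rates numerically. See also \cite{OT} for wave beams, and \cite{Pu} for a Hill equation arising from another family of exact waves. A short-wave ansatz alone does not produce a point of the spectrum, because the approximate eigenvalues have imaginary part of size $1/h$. The two ingredients we add are a norm estimate that yields true eigenvalues (Lemma~\ref{lem:norm}) and a proof that the limit equation is unstable at every amplitude (Proposition~\ref{prop:hill}).

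The remaining tools are classical. Coordinates adapted to $\bk$ and a Weyl sequence also appear in \cite[Appendix C and Section 2]{BMP}. Lemma~\ref{lem:persist} is the usual persistence of isolated eigenvalues \cite[Chapter IV]{Kato}. The trace formula \eqref{eq:trace} is standard \cite{MW}, and \eqref{eq:sonin} is a bilinear form of Sonin's identity \cite[\S7.31]{Sz}. For the first instability interval of Schr\"odinger operators with single-well potentials, compare \cite{Hu}. We include proofs of all of these steps in the form needed here.

\subsection*{Notation and conventions}
We put $\T:=\R/2\pi\Z$ and $\cH^\ell:=H^\ell(\T;\C^2)$. A prime denotes $\partial_s$, and $C^\infty_b$ is the space of smooth functions on $\R$ that are bounded with all their derivatives.

\subsection*{Structure of the paper}
In Sec.~\ref{sec:lin} we derive $\cA_h$, relate its eigenvalues to the spectrum of $\cL_\e$, and state Proposition~\ref{prop:hill}. In Sec.~\ref{sec:pert} we deduce Theorem~\ref{thm:main}, and in Sec.~\ref{sec:hill} we prove Proposition~\ref{prop:hill}. Sec.~\ref{sec:comp} is not needed for the theorem: there we recover the PSI growth rate found in \cite{BMP}.

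\section{The linearized system and its short-wave form}\label{sec:lin}

\subsection{Wave coordinates}
Set
\[
s:=mx+ny+\pi,\qquad r:=my-nx,\qquad \tau:=\frac nm\ge0,\qquad a:=\frac{\e|\bk|}{N\Omega}>0 .
\]
Then
\[
\partial_x=m(\partial_s-\tau\partial_r),\qquad
\Delta=|\bk|^2(\partial_s^2+\partial_r^2),\qquad
\bc\cdot\nabla=\Omega\,\partial_s,\qquad
\{f,\psi_\e\}=\Omega a\cos s\,\partial_rf .
\]
Rescale $\phi:=N|\bk|\psi$ and $\zeta:=N\omega/|\bk|$. Since $b_\e=N|\bk|\psi_\e$ and $\omega_\e=|\bk|^2\psi_\e$, the eigenvalue equation for \eqref{eq:L} becomes
\begin{equation}\label{eq:ev}
\begin{cases}
\Omega^{-1}\lambda\,b=Vb-(V-\tau\partial_r)\phi,\\
\Omega^{-1}\lambda\,\zeta=V\zeta-(\partial_s-\tau\partial_r)b+a\cos s\,\partial_r\phi,
\end{cases}
\qquad \zeta=-(\partial_s^2+\partial_r^2)\phi,
\end{equation}
where $V:=\partial_s-a\cos s\,\partial_r$.

\subsection{Removing the convection term}
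Given $q>0$ and $h>0$, define
\[
E:=\exp\Big(\frac{\im}{h}\big(r+(\tau+q)s+a\sin s\big)\Big),\qquad
p(s):=\tau+q+a\cos s,\qquad
\Pi_h:=p-\im h\partial_s .
\]
For a function $f$ of $s$ alone,
\begin{equation}\label{eq:conj}
\partial_r(Ef)=\frac{\im}{h}Ef,\qquad
\partial_s(Ef)=\frac{\im}{h}E\,\Pi_hf,\qquad
V(Ef)=E\Big(\frac{\im(\tau+q)}{h}f+f'\Big).
\end{equation}
Thus the large part of $V$ is a constant, which we absorb in $\lambda$. We look for solutions of \eqref{eq:ev} of the form
\begin{equation}\label{eq:ansatz}
b=EB,\qquad \phi=-\im hEF,\qquad \zeta=-\frac{\im}{h}EW,\qquad
\lambda=\Omega\Big(\nu+\frac{\im(\tau+q)}{h}\Big),
\end{equation}
with $B,F,W$ functions of $s\in\T$. By \eqref{eq:conj}, system \eqref{eq:ev} is equivalent to
\begin{equation}\label{eq:profile}
\begin{cases}
\nu B=B'-(q-\im h\partial_s)F,\\
\nu W=W'+(\Pi_h-\tau)B+\im ha\cos s\,F,
\end{cases}
\qquad W=(1+\Pi_h^2)F .
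\end{equation}
The operator $\Pi_h$ is self-adjoint on $L^2(\T)$ with domain $H^1(\T)$, so $G_h:=(1+\Pi_h^2)^{-1}$ exists and has norm at most $1$. Hence \eqref{eq:profile} says that $(B,W)$ is an eigenvector, with eigenvalue $\nu$, of
\begin{equation}\label{eq:Ah}
\cA_h:=\partial_s+
\begin{pmatrix}
0&-(q-\im h\partial_s)G_h\\
p-\tau-\im h\partial_s&\im ha\cos s\,G_h
\end{pmatrix}
:\cH^1\to\cH^0 .
\end{equation}

\begin{lemma}\label{lem:weyl}
If $h>0$ and $\nu$ is an eigenvalue of $\cA_h$, then $\lambda=\Omega(\nu+\im(\tau+q)/h)$ belongs to $\sigma_X(\cL_\e)$.
\end{lemma}

\begin{proof}
The eigenvector is smooth. Indeed, if $B,W\in H^\ell$, then \eqref{eq:profile} gives successively $F\in H^{\ell+2}$, $B\in H^{\ell+1}$ and $W\in H^{\ell+1}$. So \eqref{eq:ansatz} is a solution of \eqref{eq:ev} in which $b,\psi,\omega$ are $e^{\im r/h}$ times $C_b^\infty$ functions of $s$.

Choose a Schwartz function $\chi$ with $\chi(0)=1$ and Fourier transform supported in the unit disc. Put
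\[
\chi_j:=\chi(s/j,r/j),\qquad U_j:=\big(\chi_jb,\,-\Delta(\chi_j\psi)\big)\in X .
\]
As $j\to\infty$, $U_j$ converges pointwise to $(b,\omega)$. This limit is not in $L^2(\R^2)$, since it is nonzero and its modulus does not depend on $r$. By Fatou's lemma, $\|U_j\|_X\to\infty$.

The stream function of $U_j$ is $\chi_j\psi$, and \eqref{eq:ev} is a differential system in $(b,\phi)$ with coefficients in $C_b^\infty$. By the Leibniz rule, each component of $(\cL_\e-\lambda)U_j$ is therefore a finite sum of terms
\[
(\partial^\alpha\chi_j)\,e^{\im r/h}f_\alpha(s),\qquad |\alpha|\ge1,
\]
with $f_\alpha\in C_b^\infty$ independent of $j$. These terms are bounded in $H^1(\R^2)$ uniformly in $j$, because $\|\partial^\alpha\chi_j\|_{L^2}=C_\alpha j^{1-|\alpha|}$. Their frequencies in $r$ lie within $1/j$ of $1/h$, so for $j\ge2h$ they are uniformly bounded in $\dot H^{-1}(\R^2)$ as well. Thus $U_j\in D(\cL_\e)$ and $\|(\cL_\e-\lambda)U_j\|_X\le C$ for large $j$, and $\cL_\e-\lambda$ has no bounded inverse.
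\end{proof}

\subsection{The limit operator}
Setting $h=0$ in \eqref{eq:Ah}, with $G_0:=(1+p^2)^{-1}$, we get
\[
\cA_0=\partial_s-\begin{pmatrix}0&P\\-Q&0\end{pmatrix},
\qquad P:=\frac{q}{1+p^2},\qquad Q:=p-\tau=q+a\cos s .
\]
The equation $\cA_0(B,W)=0$ on the real line is the Hill system
\begin{equation}\label{eq:hill}
B'=PW,\qquad W'=-QB .
\end{equation}
Its \emph{Floquet multipliers} are the eigenvalues of the matrix that advances solutions by one period $2\pi$. The parameter $q$ is still at our disposal.

\begin{proposition}\label{prop:hill}
For all $a>0$ and $\tau\ge0$ there is $q>0$ such that the Floquet multipliers of \eqref{eq:hill} are $-e^{\pm2\pi\gamma}$ with $\gamma>0$.
\end{proposition}

We prove this in Sec.~\ref{sec:hill}.

\section{Perturbation of the short-wave limit}\label{sec:pert}

In this section $a$, $\tau$ and $q$ are fixed, and constants may depend on them.

\begin{lemma}\label{lem:norm}
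We have $\|\cA_h-\cA_0\|_{\cH^1\to\cH^0}\le Ch$.
\end{lemma}

\begin{proof}
For $f\in H^1(\T)$, applying $\Pi_h\pm\im$ to both sides shows that
\[
(\Pi_h\pm\im)^{-1}f-\frac{f}{p\pm\im}=\im h\,(\Pi_h\pm\im)^{-1}\Big(\frac{f}{p\pm\im}\Big)' .
\]
Since $\Pi_h$ is self-adjoint, the right side has $L^2$ norm at most $Ch\|f\|_{H^1}$. By partial fractions, $G_h$ and $\Pi_hG_h$ are fixed linear combinations of $(\Pi_h+\im)^{-1}$ and $(\Pi_h-\im)^{-1}$. Hence
\[
(q-\im h\partial_s)G_h=\Pi_hG_h-(p-q)G_h
\]
differs from its value at $h=0$ by $\cO(h)$, as an operator from $H^1$ to $L^2$. The other $h$-dependent terms in \eqref{eq:Ah} are $h\partial_s$ and $hG_h$ times bounded functions, and are also $\cO(h)$.
\end{proof}

\begin{lemma}\label{lem:persist}
Suppose that \eqref{eq:hill} has multipliers $-e^{\pm2\pi\gamma}$ with $\gamma>0$, and let $0<\delta<\min(\gamma,1)$. For all sufficiently small $h>0$, the operator $\cA_h$ has an eigenvalue within distance $\delta$ of $\nu_0:=\gamma+\im/2$.
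\end{lemma}

\begin{proof}
A function $U$ solves $\cA_0U=\nu U$ if and only if $e^{-\nu s}U$ solves \eqref{eq:hill}. So $\nu$ is an eigenvalue of $\cA_0$ exactly when $e^{-2\pi\nu}$ is a multiplier, that is, when $\nu\in\pm\gamma+\im(\frac12+\Z)$. For every other $\nu$, variation of constants shows that $\cA_0-\nu:\cH^1\to\cH^0$ is invertible. In particular this holds on the circle $\Gamma:=\{|\nu-\nu_0|=\delta\}$.

By Lemma~\ref{lem:norm} and a Neumann series, $\cA_h-\nu:\cH^1\to\cH^0$ is invertible for $\nu\in\Gamma$ and small $h$, and its inverse converges in norm to $(\cA_0-\nu)^{-1}$, uniformly on $\Gamma$. If $U_0$ is an eigenvector of $\cA_0$ for $\nu_0$, then
\[
\oint_\Gamma(\cA_h-\nu)^{-1}U_0\,d\nu\ \longrightarrow\ \oint_\Gamma\frac{U_0}{\nu_0-\nu}\,d\nu=-2\pi\im\,U_0\neq0
\qquad\text{as }h\to0 .
\]
By Cauchy's theorem, $\cA_h$ has spectrum inside $\Gamma$ for small $h$. Since $\cH^1$ embeds compactly in $\cH^0$, the resolvent of $\cA_h$ is compact, so its spectrum consists of eigenvalues.
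\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Take $q$ and $\gamma$ from Proposition~\ref{prop:hill}. By Lemma~\ref{lem:persist}, $\cA_h$ has for small $h$ an eigenvalue $\nu$ with $\re\nu>\gamma-\delta>0$. By Lemma~\ref{lem:weyl}, $\sigma_X(\cL_\e)$ contains a point of real part $\Omega\re\nu>0$. \qed

\medskip
Since $\delta$ is arbitrarily small, the argument gives
\begin{equation}\label{eq:bound}
\sup\{\re\lambda:\lambda\in\sigma_X(\cL_\e)\}\ge\Omega\gamma
\end{equation}
for every $q$ at which the multipliers are $-e^{\pm2\pi\gamma}$ with $\gamma>0$.

\begin{remark}\rm
The solutions \eqref{eq:ansatz} are Bloch waves, so $\lambda$ is an eigenvalue of a Floquet operator, as in \cite{BMP}. If $\bk\in\Z^2$, they can even be made periodic. The conclusion of Proposition~\ref{prop:hill} is an open condition on $q$, so we may take $q$ rational, and then take $h$ with $1/h$ and $(\tau+q)/h$ integers. Then $E$ is $2\pi$-periodic in $x$ and $y$. Letting $h\to0$, we find that on $\T^2$ the operator \eqref{eq:L} has, for every $\e>0$, infinitely many unstable eigenvalues with smooth eigenfunctions of zero mean.
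\end{remark}

\section{Proof of Proposition~\ref{prop:hill}}\label{sec:hill}

For $q\ge0$, let
\[
\Phi(s)=\begin{pmatrix}B_1&B_2\\W_1&W_2\end{pmatrix},\qquad \Phi(0)=\mathrm{Id},
\]
be the fundamental matrix of \eqref{eq:hill}. It depends continuously on $q$, and $\det\Phi=1$. Since $P$ and $Q$ are even, $\Phi(-s)=J\Phi(s)J$ with $J:=\mathrm{diag}(1,-1)$. The multipliers are the eigenvalues of $\Phi(\pi)\Phi(-\pi)^{-1}$. This matrix has determinant $1$ and trace
\begin{equation}\label{eq:trace}
2(B_1W_2+B_2W_1)(\pi)=4B_1(\pi)W_2(\pi)-2 .
\end{equation}
We need this trace to be less than $-2$, so it suffices to find $q>0$ with
\[
B_1(\pi)<0<W_2(\pi).
\]

\smallskip
\noindent{\bf Step 1: $B_1(\pi)$ changes sign.}
For $q=0$ we have $B_1\equiv1$. As $q\to\infty$, the pair $(B_1,W_1/q)$ solves a system of the form \eqref{eq:hill} whose coefficients $qP$ and $Q/q$ tend uniformly to $1$. Therefore $B_1(\pi)\to\cos\pi=-1$. It follows that there is a largest $q=q_*\geq0$ for which $B_1\ge0$ on $[0,\pi]$.

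At $q_*$, the function $B_1$ vanishes somewhere on $[0,\pi]$, since otherwise $q_*$ could be increased. Hence $q_*>0$ and $P>0$, so the zeros of $B_1$ are simple. As $B_1\ge0$, none of them lies in $(0,\pi)$, and
\begin{equation}\label{eq:star}
B_1>0\ \text{ on }[0,\pi),\qquad B_1(\pi)=0,\qquad B_1'(\pi)<0
\qquad\text{at }q=q_* .
\end{equation}
For $q$ slightly larger than $q_*$, the function $B_1$ takes a negative value on $[0,\pi]$. By \eqref{eq:star} and continuity, it can do so only in a small interval ending at $\pi$, on which it is decreasing. Thus $B_1(\pi)<0$ for such $q$. By continuity again, it only remains to show that $W_2(\pi)>0$ at $q=q_*$.

\smallskip
\noindent{\bf Step 2: $W_2(\pi)>0$ at $q=q_*$.}
On $[0,\pi)$ we have $(B_2/B_1)'=P/B_1^2>0$, so both $B_1$ and $B_2$ are positive on $(0,\pi)$. Put
\[
R:=\frac QP=\frac{Q\,\big(1+(\tau+Q)^2\big)}{q}.
\]
Differentiating and using \eqref{eq:hill}, we find
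\begin{equation}\label{eq:sonin}
(W_1W_2+RB_1B_2)'=R'B_1B_2 .
\end{equation}
Let $s_0$ be the zero of $Q=q+a\cos s$ in $(0,\pi)$ if there is one, and let $s_0:=\pi$ otherwise. On $(0,s_0)$ we have $Q>0$ and $Q'<0$. Since $\tau\ge0$, this gives $R'<0$ there.

Now integrate \eqref{eq:sonin} over $[0,s_0]$. At $0$ we have $W_1=B_2=0$, and at $s_0$ either $R=0$ or $B_1=0$. Hence
\[
W_1(s_0)W_2(s_0)=\int_0^{s_0}R'B_1B_2\,ds<0 .
\]
Since $W_1(s_0)=-\int_0^{s_0}QB_1\,ds<0$, we obtain $W_2(s_0)>0$. Finally, if $s_0<\pi$, then $W_2'=-QB_2\ge0$ on $[s_0,\pi]$. In either case $W_2(\pi)>0$. \qed

\section{Comparison with the small-amplitude theory}\label{sec:comp}

Identity \eqref{eq:sonin} also gives the growth rate for small $\e$.

\begin{proposition}\label{prop:rate}
Let $d:=\sqrt{3m^2+4n^2}$. As $\e\to0$,
\[
\sup\{\re\lambda:\lambda\in\sigma_X(\cL_\e)\}\ \ge\
\frac{m\,(d-n)\,(3m^2+2n^2+nd)}{16N|\bk|^3}\,\e+\cO(\e^2).
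\]
\end{proposition}

\begin{proof}
Take $q=(n+d)/(3m)$, the positive root of $4q^2=1+(\tau+q)^2$. At $a=0$ we then have $P=1/(4q)$, $Q=q$, $R=4q^2$ and
\[
B_1=W_2=\cos\frac s2,\qquad W_1=-2q\sin\frac s2,\qquad B_2=\frac1{2q}\sin\frac s2 .
\]
The matrix $\Phi$ is smooth in $a$, and $R'=-2a(3q+\tau)\sin s+\cO(a^2)$. Integrating \eqref{eq:sonin} over $[0,\pi]$ gives
\[
2q\big(B_1(\pi)-W_2(\pi)\big)=-\frac{\pi a(3q+\tau)}{4q}+\cO(a^2).
\]
The substitution $(s,W)\mapsto(\pi-s,-W)$ changes $a$ into $-a$ and $\Phi(\pi)$ into $J\Phi(\pi)^{-1}J$, which has the same trace. So $B_1(\pi)+W_2(\pi)$ is even in $a$. It vanishes at $a=0$, and is therefore $\cO(a^2)$. Hence both $W_2(\pi)$ and $-B_1(\pi)$ equal $\pi a(3q+\tau)/(16q^2)+\cO(a^2)$.

By \eqref{eq:trace}, for small $a>0$ the multipliers are $-e^{\pm2\pi\gamma}$ with $\sinh^2(\pi\gamma)=-B_1(\pi)W_2(\pi)>0$. Thus
\[
\gamma=\frac{3q+\tau}{16q^2}\,a+\cO(a^2).
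\]
We conclude by \eqref{eq:bound}, using $\Omega a=\e|\bk|/N$ and $1/q=m(d-n)/|\bk|^2$.
\end{proof}

The choice of $q$ in this proof makes $PQ=1/4$ at $a=0$. The perturbation then oscillates at half the frequency of the primary wave, which is the PSI regime. The coefficient of $\e$ in Proposition~\ref{prop:rate} equals the limit, for large Floquet parameter $\bm\mu$, of the growth coefficient $\sqrt{\mathtt e(\bm\mu)}$ in \cite[Theorem 2]{BMP}. That theorem also expands the eigenvalues at finite $\bm\mu$. Those expansions are not needed for Theorem~\ref{thm:main}, and we do not reprove them.

\end{document}
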